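\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pei}{$\mathrm{I}^3$}

\title{Cross-fitted identification of individuals with positive treatment effect\\ without splitting the false discovery level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many discoveries must be given up in order to cross-fit an interactive test? The Crossfit-\pei{} of Duan, Wasserman and Ramdas identifies subjects who benefit from a treatment. It controls the false discovery rate (FDR) at level $\alpha$ by running each of two folds at level $\alpha/2$. We show that any number $K$ of folds can each be run at level $\alpha$, with finite-sample FDR control for arbitrary analysts, after a small final correction. In regular models the correction loses a \emph{bounded} expected number of discoveries, whereas halving the level can lose a number linear in the sample size. We also determine what cannot be improved. Without a correction, the sharp FDR inflation at small levels is $2$ for two folds and $1+\log_2K$ when $K$ is a power of two. With a correction, the minimax expected loss is asymptotically $\sqrt{2Kh/\alpha}$ discoveries, where $h$ measures the imbalance between folds. The lower bounds rest on a strategy for an interactive version of Levine's hat game.
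\end{abstract}

\section{Introduction}

Duan, Wasserman and Ramdas \cite{DWR} proposed the \pei{} algorithm for finding the participants in a randomized experiment who have a positive treatment effect. An analyst discards subjects one at a time, without seeing the assignments of those who remain, until an estimate of the FDR is small enough. Their central algorithm, the Crossfit-\pei, does this on two folds, and each analyst learns from the complete data of the other fold. Their main guarantee \cite[Theorem 2]{DWR} is that running both folds at level $\alpha/2$ gives FDR at most $\alpha$. The same proof calls for level $\alpha/K$ with $K$ folds.

This paper removes the division of the level and finds the exact cost of doing so.

\subsection{An illustrative example}\label{sec:example}

Let $\alpha=0.2$, and suppose that the analysts rank the subjects by a fixed score. The estimated effect is positive with probability $7/8$ in the top fifth of the ranking, and with probability $1/2$ elsewhere. Every initial segment of the ranking then has a limiting FDR estimate of at least $1/7$. So the Crossfit-\pei, working at level $0.1$, identifies $o(n)$ of the $n$ subjects. At level $0.2$ the folds would identify about $3n/16$ subjects, but their union has no guarantee at that level. Our algorithms have FDR at most $0.2$ and retain all but $O(1)$ of these subjects in expectation.

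\subsection{Problem setup}\label{sec:setup}

Subject $i\in[n]$ has covariates $X_i$, potential outcomes $(Y_i^C,Y_i^T)$, assignment $A_i$, and observed outcome $Y_i=(1-A_i)Y_i^C+A_iY_i^T$. Conditionally on the covariates, we assume that
\begin{enumerate}
\item[(i)] the pairs $(Y_i^C,Y_i^T)$ are independent across subjects, fixed values being allowed;
\item[(ii)] the assignments are independent fair coins, independent of the potential outcomes.
\end{enumerate}
(No interference is stated pairwise in \cite{DWR}. The proofs there and here use joint independence.) Subject $i$ is \emph{null} if $Y_i^T$ and $Y_i^C$ have the same conditional law. For a reported set $\mathcal R$, let $\FDP(\mathcal R)$ be the fraction of nulls in it, with $0/0=0$, and let $\FDR=\E[\FDP]$.

The subjects are divided into $K\ge2$ folds without reference to the data, and we condition on the division. Analyst $k$ initially sees all covariates and outcomes, and the assignments outside fold $k$. From these she fits any regression function $\widehat m_k$. Subject $i$ in her fold has the hidden \emph{sign}
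\[
s_i=+1\ \text{ if }(A_i-\tfrac12)\{Y_i-\widehat m_k(X_i)\}>0,\qquad s_i=-1\ \text{ otherwise}.
\]
Her candidate set starts as the whole fold. At each step she removes one subject and learns its assignment. After $t$ steps she is told the numbers $P_k(t)$ and $N_k(t)$ of positive and negative signs that remain. She may use any strategy, including a randomized one, but the analysts do not communicate once they have started.

At level $a\in(0,1)$, let $\tau_k$ be the first time that
\begin{equation}\label{eq:stop}
1+N_k(t)\le aP_k(t),
\end{equation}
or the time at which the candidate set is exhausted if this never happens. Write $P_k=P_k(\tau_k)$ and $N_k=N_k(\tau_k)$. Let $U_a$ be the union over folds of the candidates with positive sign at these times. The Crossfit-\pei{} reports $U_{\alpha/2}$ with $K=2$. We let each analyst continue beyond $\tau_k$, under the same rules, until her set is empty.

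In the variant MaY-\pei{} of \cite{DWR}, a subject's outcome is also hidden from its analyst until removal. A subject is then null if $Y_i^T$ is stochastically no larger than $Y_i^C$. All our theorems hold for this variant too.

\subsection{Related work}

The rule \eqref{eq:stop} and its supermartingale analysis come from Barber and Cand\`es \cite{BC}, and the interactive form from Lei and Fithian \cite{LF}. The level is also halved in recent cross-fitted procedures for other problems \cite{Pour}.

Several methods avoid the split in other ways.
\begin{itemize}
\item Cross-weighting \cite{IH} applies to weighted $p$-value procedures.
\item Li and Zhang \cite{LZ}, whose goal is closest to ours, convert cross-fitted Barber--Cand\`es results into e-values (as in \cite{RB}) and combine them with leave-one-out weights. They prove finite-sample control. We know of no bound on the discoveries that their combination loses.
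\item The time-uniform bound of Katsevich and Sabatti \cite{KS} permits arbitrary stopping, at the price of a factor $1.93$.
\item RESET \cite{RESET}, and the procedure of Gui, Small and Ren \cite{GSR}, keep the level $\alpha$ by training on a random subset of the negative signs. Their learners never see the sign of a subject who can still be reported, which is what cross-fitting allows.
\end{itemize}
Randomizing the last step of an FDR procedure is also an established device \cite{XR}.

\subsection{An overview of our results}

The union fails because a fold can be large exactly when its nulls happen to look good. The resulting bias is a product of two small quantities: the imbalance between folds, and the error of the FDR estimate within a fold. A supermartingale for the \emph{second} factorial moment controls this product. It leads us to replace the sum of the folds' false discovery estimates by $K$ times their root mean square. The two agree to first order when the folds are balanced.

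\paragraph{Paper outline.} Section~\ref{sec:alg} gives a randomized and a deterministic algorithm with FDR control. Section~\ref{sec:power} bounds their loss of discoveries. Section~\ref{sec:price} shows that a correction is necessary and finds its minimax cost. Proofs are in the appendices.

\section{Two algorithms with FDR control}\label{sec:alg}

Both algorithms run every fold at level $\alpha$. Write $U=U_\alpha$.

\subsection{A randomized correction}

\noindent\textbf{Algorithm 1.} Put $\nu_k=1+N_k$ if $P_k>0$, and $\nu_k=0$ otherwise. Compute
\[
\widehat V=K+\Big\{K\sum_{k=1}^K(\nu_k+1)^2\Big\}^{1/2},\qquad \rho=\min\Big\{1,\frac{\alpha|U|}{\widehat V}\Big\}.
\]
Report $U$ with probability $\rho$, and report nothing otherwise.

\medskip
For example, if $\alpha=0.2$, $(P_1,P_2)=(500,520)$ and $(N_1,N_2)=(99,103)$, then $\rho>0.98$.

\subsection{A deterministic correction}

The coin can be avoided by moving slightly further along each analyst's removal order. How far to move depends on the other folds, and hence on the fold's own hidden signs. So the new cut point is not a stopping time. We pay for this by continuing to count a fraction $\eta$ of the negative signs removed after $\tau_k$.

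\medskip
\noindent\textbf{Algorithm 2.} Fix $\eta\in(0,1]$. For $t\ge\tau_k$, put
\[
B_k(t)=N_k(t)+\eta\{N_k(\tau_k)-N_k(t)\}+21+3/\eta .
\]
Among all times $t_k\ge\tau_k$ satisfying
\begin{equation}\label{eq:trim}
\Big\{K\sum_{k=1}^KB_k(t_k)^2\Big\}^{1/2}\le\alpha\sum_{k=1}^KP_k(t_k),
\end{equation}
choose ones that maximize the right side. Report the candidates with positive sign at these times, or nothing if \eqref{eq:trim} has no solution.

\begin{theorem}\label{thm:fdr}
Under (i) and (ii), for all $n$, $K$, $\alpha\in(0,1)$ and all strategies of the analysts, Algorithms 1 and 2 have FDR at most $\alpha$.
\end{theorem}

The proof is in Appendix~\ref{app:fdr}. It assumes nothing about the stability or accuracy of the analysts' models. It also covers any other choice of times satisfying \eqref{eq:trim}.

\section{Power analysis}\label{sec:power}

Both algorithms report a subset of $U$. Let $\Lambda$ be the number of subjects in $U$ who are not reported. It bounds the number of true discoveries lost. Measure the imbalance by
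\[
\chi^2=\sum_{k=1}^K\frac{(P_k-\bar P)^2}{\bar P},\qquad \bar P=\frac{|U|}{K},
\]
with $\chi^2=0$ if $U$ is empty. Fold counts with fluctuations of order $\sqrt{\bar P}$ have $\chi^2$ of constant order.

To make this precise in a model, let the subjects be i.i.d., with $K$ fixed and folds of equal size. Suppose analyst $k$ learns $\widehat m_k$ and a score from the other folds alone. The score is a function of a subject's visible data. She removes subjects from the lowest score upward, breaking ties at random. Given the other folds, let $Q_i$ be the upper-tail quantile of subject $i$'s score, so that $Q_i$ is uniform and small values are best. Put $\pi_k(u)=\Prob(s_i=+1\mid Q_i=u,\text{ other folds})$.

Call the model \emph{regular} if there are constants $\gamma,C>0$, a nonrandom $u_*$, and events $\cE_k$ determined by the other folds, with the following properties. First, $\Prob(\cE_k^c)\le C/n$. Second, on $\cE_k$ there is $u_k\in[2\gamma,1]$ such that
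\[
\int_0^{u_k}\{1-(1+\alpha)\pi_k(u)\}\,du=0,\qquad 1-(1+\alpha)\pi_k(u)\ge\gamma\quad\text{for }u\in[u_k-\gamma,1].
\]
Third, $\E[(u_k-u_*)^2;\cE_k]\le C/n$.

Thus the population FDR estimate crosses $\alpha$ transversally, at a cutoff $u_k$ that varies little between training samples. The third property holds, for instance, if $u_k$ is a Lipschitz function of a parameter estimated with mean squared error $O(1/n)$. The working model may be wrong. The example of Section~\ref{sec:example} is regular with $u_k=0.225$ and $\gamma=0.025$.

\begin{theorem}\label{thm:power}
(a) For all data and all analysts, Algorithm 1 satisfies
\[
\E[\Lambda\mid\text{data and analysts' choices}]\le\frac{2K}{\alpha}+\frac{\chi^2}{2}.
\]
(b) In a regular model, $\E|U|$ is of order $n$ and $\E\Lambda=O(1)$ as $n\to\infty$. This holds for Algorithm 1, and for Algorithm 2 with any fixed $\eta\le\gamma/2$.
\end{theorem}

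The proof is in Appendix~\ref{app:power}.

\begin{remark}
The gain is for problems with many discoveries. Neither algorithm always contains the output of the Crossfit-\pei, and with few discoveries the additive terms can outweigh the gain in level. The constants in Algorithm 2 have not been optimized.
\end{remark}

\section{The exact price of cross-fitting}\label{sec:price}

\subsection{The uncorrected union}

The simplest strengthening of \cite[Theorem 2]{DWR} would be that $U_\alpha$ itself has FDR at most $\alpha$. This is false by the full factor of two. Put
\[
\ell=\lceil\log_2K\rceil,\qquad c_K=\ell-1+K2^{1-\ell}.
\]
For example, $c_2=2$, $c_3=2.5$, $c_4=3$ and $c_{10}=4.25$.

\begin{theorem}\label{thm:union}
For every $a\in(0,1)$ and all analysts, $\FDR(U_a)\le c_Ka$. If $1/a$ is an integer at least $\ell$, the supremum of $\FDR(U_a)$ over experiments and analysts is at least $(c_K-K2^{-1/a})a$.
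\end{theorem}

So the constant $c_K$ is sharp as $a\to0$, and it improves on the union bound $K$ for every $K\ge3$. With two folds at level $0.1$, the FDR can exceed $0.199$.

The lower bound is related to Levine's hat game. Each player sees the other players' stacks of random hats and points to a hat in her own. Two players can both point to black with probability at most $0.362$ \cite{Buhler}. An \pei{} analyst has one extra power: she may inspect hats of her own, provided that she does not then point to them. We show that any number of such players can point to hats of a common color with probability close to one. Our strategy is a relative of the ``first black hat'' strategy in \cite{Buhler}.

\subsection{The minimax correction}

A \emph{pruning rule} selects a subset of $U$, possibly at random, using the folds, the signs and the complete removal orders. It leaves the covariates and outcomes to the analysts. It is \emph{valid} if its FDR is at most $\alpha$ for all experiments and analysts. Algorithms 1 and 2 are valid pruning rules.

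Let $\mathcal C(p,h,\varepsilon)$ be the class of experiments of any size, together with analysts, for which
\[
\max_k|P_k-p|\le\varepsilon p\ \text{ almost surely},\qquad \E\sum_{k=1}^K\frac{(P_k-p)^2}{p}\le h .
\]

\begin{theorem}\label{thm:minimax}
Fix $K\ge2$ and $\alpha\in(0,1)$. Let $p\to\infty$ and $\varepsilon\to0$, with $h$ bounded away from zero and $h=o(\varepsilon^2p)$. Then
\[
\inf_{\text{valid pruning rules}}\ \ \sup_{\mathcal C(p,h,\varepsilon)}\E\Lambda=(1+o(1))\sqrt{\frac{2Kh}{\alpha}} .
\]
\end{theorem}

The optimal rule is a tuned form of Algorithm 1. For integers $v\ge0$, $r\ge1$ and real $\nu>0$, define
\begin{equation}\label{eq:M}
M_r(v,\nu)=\frac{v(v-1)\cdots(v-r+1)}{\nu(\nu+1)\cdots(\nu+r-1)} .
\end{equation}
Given $\lambda>0$, put $r=1+\lceil\lambda\rceil$, $\theta=\lambda/(r-1)$ and
\[
\varphi=(1-\theta)M_1+\theta\Big(1-\frac1r+\frac{M_r}{r}\Big),\qquad
\psi(w,\nu)=\max_{v=0,1,\dots}\{wv-\varphi(v,\nu)\}.
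\]
If $U$ is nonempty, report it with the largest probability $\rho\in[0,1]$ for which
\begin{equation}\label{eq:tuned}
\sum_{k=1}^K\psi\Big(\frac{\rho}{\alpha\bar P},\,1+N_k\Big)\le0 .
\end{equation}
This rule is valid for every $\lambda$, and it attains the bound with $\lambda=\sqrt{\alpha h/(2K)}$. Theorems~\ref{thm:union} and~\ref{thm:minimax} are proved in Appendix~\ref{app:price}.

\section{Summary}

Cross-fitting an interactive test does not require dividing its level. Every fold can run at level $\alpha$, with finite-sample FDR control and a bounded expected loss in regular models. Some correction is needed, because the factor two in \cite{DWR} is sharp for the plain union. Among pruning rules, the minimax cost of the correction is known up to a factor $1+o(1)$. The rule that attains it is tuned to $h$. We have not determined whether one rule can attain it for all $h$.

\appendix

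\section{Proof of error controls}\label{app:fdr}

\subsection{Preliminaries}

Fix a fold and drop its index. We first construct a $\sigma$-field $\cG$ and a $\cG$-measurable set $H$ of nulls in the fold. Given $\cG$, the signs in $H$ will be independent fair coins and all other signs will be known. Every null outside $H$ will have negative sign.

For the zero-effect null, let $H$ be the nulls with nonzero residual $Y_i-\widehat m(X_i)$. Let $\cG$ contain all covariates and outcomes, the analyst's random numbers, and all assignments outside $H$. The assignment of a null is independent of its own observed outcome and of all other subjects, so the required properties hold.

For the nonpositive-effect null, condition on the covariates, the other folds and the random numbers. The subjects in the fold are then independent, and a null has positive sign with probability
\[
q_i=\tfrac12\Prob\{Y_i^T>\widehat m(X_i)\}+\tfrac12\Prob\{Y_i^C<\widehat m(X_i)\}\le\tfrac12 .
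\]
Generate its data as follows. Independently draw a copy of $(Y_i,A_i)$ conditioned on each possible sign, a Bernoulli$(2q_i)$ variable $\zeta_i$, and a fair coin. Use the positive copy exactly when $\zeta_i=1$ and the coin shows heads. Take $H=\{i\text{ null}:\zeta_i=1\}$, and let $\cG$ contain everything except the coins of $H$.

Let $V(t)$ and $N^0(t)\le N(t)$ count the positive and negative members of $H$ that remain at time $t$. Thus $V(t)$ is the number of null candidates with positive sign. Let $\cG_t$ be generated by $\cG$, $V(0)$, and the identities and signs of the subjects removed by time $t$. The analyst's information is $\cG_t$-measurable, so $\tau$ is a stopping time. By induction on $t$, given $\cG_t$ the positive members of $H$ that remain form a uniformly random subset of size $V(t)$. Hence each removal from $H$ is a draw without replacement from an urn.

With the notation \eqref{eq:M}, write $M_r(t)=M_r(V(t),1+N^0(t))$. The case $r=1$ of part (a) below is the supermartingale of \cite{BC,LF}.

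\begin{lemma}\label{lem:urn}
(a) For each $r\ge1$, $M_r(t)$ is a nonnegative supermartingale, and $\E M_r(\tau)\le1$.

(b) For each integer $j\ge0$, $\E(M_1(\tau)-j)_+\le2^{-j}$.
\end{lemma}

\begin{proof}
(a) With $L=V+N^0$, we have $M_r=\binom{L}{V-r}/\binom LV$. Removing a subject outside $H$ changes nothing. After a removal from $H$, the conditional mean of $M_r$ is
\[
\Big\{\binom{L-1}{V-1-r}\mathbf 1\{V>0\}+\binom{L-1}{V-r}\mathbf 1\{N^0>0\}\Big\}\Big/\binom LV\le M_r ,
\]
by Pascal's rule. Initially $\E[M_r(0)\mid\cG]=2^{-L}\sum_{v=0}^L\binom L{v-r}\le1$. Optional stopping gives the claim.

(b) Listed in order of removal, the signs of $H$ are independent fair coins. Let $G$ be the length of the final run of positive signs, so that $\Prob(G\ge v)\le2^{-v}$. Given $\cG_\tau$, the remaining signs come in uniformly random order. The $N^0$ negatives divide the $V$ positives into $N^0+1$ exchangeable runs, so $\E[G\mid\cG_\tau]\ge M_1(\tau)$. Jensen's inequality gives $\E(M_1(\tau)-j)_+\le\E(G-j)_+\le2^{-j}$.
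\end{proof}

The next lemma is a maximal inequality anchored at $\tau$.

\begin{lemma}\label{lem:anchor}
There is a random variable $\Gamma\ge0$ with $\E\Gamma^2\le1$ such that $V(t)\le\Gamma B(t)$ for all $t\ge\tau$.
\end{lemma}

\begin{proof}
Put $v=V(\tau)$, $\nu=1+N^0(\tau)$ and $Z=\max\{M_3(\tau)^{1/3},3^{-1/2}\}$. By the AM--GM inequality, $Z^2\le(1+2M_3(\tau))/3$, so $\E Z^2\le1$. Also $M_3(\tau)\ge(v-2)_+^3/(\nu+1)^3$ and $2Z\ge1$. Therefore
\begin{equation}\label{eq:vZ}
v\le2+Z(\nu+1)\le Z(\nu+5).
\end{equation}

Let $g=\lceil\eta\nu/3\rceil+1\ge2$, which is $\cG_\tau$-measurable. Put $W=1$ if $v\le g$, and otherwise
\[
W=\max_{t\ge\tau}\{M_{g+1}(t)/M_{g+1}(\tau)\}^{1/(g+1)}\ge1 .
\]
Ville's inequality gives $\Prob(W>x\mid\cG_\tau)\le x^{-g-1}$. Integrating, we get $\E[W^2\mid\cG_\tau]\le\sigma^2:=1+2/(g-1)$.

Fix $t\ge\tau$, and write $T=V(t)\le v$, $i=1+N^0(t)$ and $j=\nu-i\ge0$. We claim that
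\begin{equation}\label{eq:TS}
T\le WS,\qquad S=g+(v-g)\frac{i+g}{\nu+g}=\frac{v(i+g)+gj}{\nu+g}.
\end{equation}
Since $S$ is a convex combination of $v$ and $g$, this is clear when $T\le g$. When $T>g$,
\[
W^{g+1}\ge\prod_{s=0}^g\frac{T-s}{v-s}\cdot\frac{\nu+s}{i+s}\ge\Big(\frac{T-g}{v-g}\cdot\frac{\nu+g}{i+g}\Big)^{g+1},
\]
because both ratios are nonincreasing in $s$. Solving for $T$ and using $W\ge1$ proves \eqref{eq:TS}.

Note that $\nu(i+g)/(\nu+g)=i+gj/(\nu+g)$. Using \eqref{eq:vZ}, $2Z\ge1$, $g\le\eta\nu/3+2$ and $j\le\nu$, we obtain
\[
S\le Z\Big(i+5+\frac{3gj}{\nu+g}\Big)\le Z(i+\eta j+11).
\]
Now $\sigma\le\min\{\sqrt3,\,1+3/(\eta\nu)\}$ and $i+\eta j\le\nu$. Hence
\[
\sigma(i+\eta j+11)\le i+\eta j+3/\eta+11\sqrt3\le(1-\eta)N^0(t)+\eta N^0(\tau)+21+3/\eta\le B(t).
\]
So $\Gamma=WZ/\sigma$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fdr}}

\emph{Algorithm 1.} Let $V_k=V_k(\tau_k)$, and let $M_{2,k}$ be $M_2(\tau_k)$ in fold $k$. Put $w=K/\widehat V$. If $P_k>0$, then
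\[
V_k\le1+\sqrt{V_k(V_k-1)}\le1+\sqrt{M_{2,k}\,\nu_k(\nu_k+1)} .
\]
If $P_k=0$, then $V_k=0$. In both cases,
\[
wV_k\le w+\tfrac12w^2\nu_k(\nu_k+1)+\tfrac12M_{2,k}.
\]
By the definition of $\widehat V$, we have $(1/w-1)^2=K^{-1}\sum_k(\nu_k+1)^2\ge1+K^{-1}\sum_k\nu_k(\nu_k+1)$. This says that the first two terms in the last display average to at most $1/2$ over $k$. Lemma~\ref{lem:urn}(a) now gives
\[
\FDR=\E\Big[\frac{\rho\sum_kV_k}{|U|\vee1}\Big]\le\frac\alpha K\,\E\sum_kwV_k\le\frac\alpha K\sum_k\frac{1+\E M_{2,k}}2\le\alpha .
\]

\emph{Algorithm 2.} Let $\Gamma_k$ be given by Lemma~\ref{lem:anchor}. By the Cauchy--Schwarz inequality and \eqref{eq:trim},
\[
\FDP\le\frac{\sum_k\Gamma_kB_k(t_k)}{\sum_kP_k(t_k)}\le\alpha\Big(\frac1K\sum_k\Gamma_k^2\Big)^{1/2}.
\]
The right side has mean at most $\alpha$, by Jensen's inequality. \qed

\section{Proof of power analysis}\label{app:power}

For nonnegative $y_1,\dots,y_K$ with mean $\bar y>0$, concavity of the square root gives
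\begin{equation}\label{eq:rms}
\Big(K\sum_ky_k^2\Big)^{1/2}\le\sum_ky_k+\frac{\sum_k(y_k-\bar y)^2}{2\bar y}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:power}(a)}

We have $\nu_k\le\alpha P_k$. Minkowski's inequality and \eqref{eq:rms} give $\widehat V\le2K+\alpha(|U|+\chi^2/2)$. If $\rho<1$, then $|U|/\widehat V<1/\alpha$, so
\[
|U|(1-\rho)\le(\widehat V-\alpha|U|)/\alpha\le2K/\alpha+\chi^2/2 .\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:power}(b)}

Put $n_0=n/K$, $F_k^+(u)=\int_0^u\pi_k$ and $F_k^-(u)=u-F_k^+(u)$. On $\cE_k$, we have $F_k^+(u_k)=u_k/(1+\alpha)\ge\gamma$ and $F_k^-(u_k)\ge\alpha\gamma$. Below, $\kappa>0$ is a sufficiently small constant and $n$ is large.

\emph{Balance of the folds.} Let $e_k$ be the largest deviation, over $u$ and both signs, between $n_0F_k^\pm(u)$ and the number of subjects in fold $k$ with that sign and $Q_i\le u$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} bounds by $2e^{-2n_0x^2}$ the probability that an empirical distribution function deviates by more than $x$. Applied to $Q_i+\mathbf 1\{s_i=-1\}$, it gives $\Prob(e_k>x)\le2e^{-x^2/(2n_0)}$. Hence the event $\cE=\bigcap_k(\cE_k\cap\{e_k\le\kappa n_0\})$ fails with probability $O(1/n)$. Its complement contributes $O(1)$ to $\E\Lambda$.

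Let $\widehat u_k$ be the quantile of the last subject removed by time $\tau_k$, or $1$ if there is none. It is the supremum of the $u$ for which the set $\{Q_i\le u\}$ satisfies \eqref{eq:stop}. For that set, $\alpha P-N$ is within $2e_k$ of $n_0(\alpha F_k^+-F_k^-)(u)$. The function $\alpha F_k^+-F_k^-$ vanishes at $u_k$ and has slope at most $-\gamma$ on $[u_k-\gamma,1]$. So on $\cE$,
\[
|\widehat u_k-u_k|\le\frac{2e_k+1}{\gamma n_0},\qquad
\Big|P_k-\frac{n_0u_k}{1+\alpha}\Big|\le e_k+\frac{2e_k+1}\gamma .
\]
In particular, $P_k\ge\gamma n_0/2$ on $\cE$. Since $\E e_k^2=O(n)$ and $\E[(u_k-u_*)^2;\cE_k]=O(1/n)$, it follows that $\E[\chi^2;\cE]=O(1)$. Part (a) completes the proof for Algorithm 1.

\emph{The next removals.} Condition on the other folds, the quantiles and signs removed by time $\tau_k$, and $(P_k,N_k)$. The stopping decision involves the remaining subjects only through their two counts. So their quantiles are independent on $(0,\widehat u_k)$, with density proportional to $\pi_k$ for positive signs and to $1-\pi_k$ for negative signs.

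Let $\cE_k'$ be the event that $\cE_k$ holds, $|\widehat u_k-u_k|\le3\kappa/\gamma$, and $P_k,N_k$ are within $\kappa n_0$ of $n_0F_k^\pm(\widehat u_k)$. This event contains $\cE$ and is determined by the conditioning.

For an integer $1\le x\le\gamma n_0/2$, let $D_k^\pm(x)$ count the signs in the window $[\widehat u_k-x/n_0,\widehat u_k)$. These counts are conditionally binomial. On $\cE_k'$, their means are within $O(\kappa)x$ of $n_0$ times the integrals of $\pi_k$ and $1-\pi_k$ over the window. Moreover, $(1-\eta)(1-\pi_k)-\alpha\pi_k\ge\gamma/2$ on the window. By Bernstein's inequality,
\begin{equation}\label{eq:window}
(1-\eta)D_k^-(x)-\alpha D_k^+(x)\ge\gamma x/4,\qquad D_k^+(x)\le2x
\end{equation}
both hold except with conditional probability $O(e^{-cx})$, for a constant $c>0$. Let $x_k$ be one more than the largest $x$ at which \eqref{eq:window} fails, or $1$ if it never fails. Then $\E[x_k;\cE_k']=O(1)$.

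\emph{A feasible cut.} Work on $\cE$. Take
\[
x=\lceil\max\{x_1,\dots,x_K,C_1(1+\chi^2)\}\rceil,
\]
where $C_1$ is a large constant, and let $\kappa_1$ be a small constant. If $x>\kappa_1n_0$, then $\Lambda\le Kx/\kappa_1$.

Otherwise, cut each fold at $\widehat u_k-x/n_0$, leaving $P_k'=P_k-D_k^+(x)$ positive signs. By $N_k\le\alpha P_k$ and \eqref{eq:window},
\[
B_k\le\alpha P_k'-\gamma x/4+21+3/\eta\le y_k:=\alpha P_k'-\gamma x/8 .
\]
Here $\bar y\ge\alpha\bar P/2$ and $\sum_k(y_k-\bar y)^2\le\alpha^2(2\bar P\chi^2+8Kx^2)$. For $C_1$ large and $\kappa_1$ small, the last term in \eqref{eq:rms} is therefore at most $K\gamma x/8$. So \eqref{eq:trim} holds, and $\Lambda\le2Kx$.

In both cases $\Lambda=O(x)$, and $\E[x;\cE]=O(1)$. \qed

\section{Proof of the exact prices}\label{app:price}

\subsection{Preliminaries}

Our examples use $\widehat m_k=0$ and three types of subjects with fixed potential outcomes. The covariates give each subject's type and a serial number.
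\begin{itemize}
\item A \emph{coin} has $Y^T=Y^C=1$. It is null, and its sign is $2A-1$.
\item An \emph{up} has $(Y^T,Y^C)=(1,-1)$. It is non-null, and its sign is $+1$.
\item A \emph{down} has $(Y^T,Y^C)=(-1,1)$. Its sign is $-1$, so it is never reported.
\end{itemize}
Each fold has a large supply of coins and ups, and more downs than coins and ups together. While the downs remain, \eqref{eq:stop} fails. Each analyst sees all signs in the other folds. From her counts she also knows the numbers $V$ and $N^0$ of positive and negative coins in her candidate set.

She can therefore \emph{steer} the algorithm. Given an integer $\nu\ge1+N^0$ with $\lceil\nu/a\rceil\ge V$, she removes ups until $P=\lceil\nu/a\rceil$, and then removes downs. The algorithm stops exactly when $N=\nu-1$. Alternatively, she can make the fold report nothing by removing all coins and ups first.

\begin{lemma}[Coordination]\label{lem:hat}
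Fix $J\ge2$ analysts, signs $z_1,\dots,z_J$, and $\delta>0$. Using a sufficiently large finite supply of coins, each analyst can mark one of her own coins without unmasking it, so that the marked signs satisfy $z_1s_1=\dots=z_Js_J$ with probability at least $1-\delta$. The strategy does not use the revealed counts.
\end{lemma}

\begin{proof}
Multiplying the signs in fold $k$ by $z_k$, we may assume that all $z_k=1$. Each analyst arranges her coins in blocks of length $b>J$ and keeps one spare. In a given block, let $x_k$ be the position of the first positive sign in fold $k$, or $b+1$ if there is none. Call the block \emph{active} if $\sum_kx_k\ge b$.

Analyst $k$ knows $y_k=b-\sum_{l\ne k}x_l<b$. If $y_k\le0$, the block is active, and she marks her spare. Otherwise she unmasks positions $1,\dots,y_k-1$. If she finds a positive sign, the block is inactive, and she moves to the next one. If she finds none, the block is active, and she marks position $y_k$. If no block is active, she marks the spare.

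All analysts thus stop in the first active block. Suppose that every $y_k\ge1$ in that block. Then each marked sign is positive exactly when $\sum_kx_k=b$, so the signs agree.

Let $S$ be Binomial$(b-1,1/2)$. Since the $x_k$ are waiting times for a first success,
\[
\Prob(y_k\le0\mid\text{active})=\frac{\Prob(S\le J-2)}{\Prob(S\le J-1)}\le\frac{J-1}{b-J+1}.
\]
The inequality follows by comparing consecutive binomial coefficients. Choose $b$ large, and then take enough blocks that one is active with probability close to one.
\end{proof}

We apply the lemma repeatedly on disjoint supplies, and then remove all unmarked coins. Within one fold, the marked signs are exactly independent and fair, because each coin is chosen without being seen.

\subsection{Proof of Theorem~\ref{thm:union}}

\emph{Upper bound.} The FDP of the union is at most the largest FDP of a fold. By \eqref{eq:stop}, that is at most $a\max_kM_{1,k}$, where $M_{1,k}$ is $M_1(\tau_k)$ in fold $k$. By Lemma~\ref{lem:urn}(b),
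\[
\E\max_kM_{1,k}\le\ell-1+\sum_k\E(M_{1,k}-\ell+1)_+\le c_K .
\]

\emph{Lower bound.} Let $q=1/a$. Take a complete prefix code over $\{\pm1\}$ with $2^\ell-K$ words of length $\ell-1$ and $2K-2^\ell$ words of length $\ell$. Give word $k$, of length $l_k$, to analyst $k$, and extend it arbitrarily to $(z_{k1},\dots,z_{kq})$.

Apply Lemma~\ref{lem:hat} $q$ times. Outside an event of arbitrarily small probability $\delta$, the marked signs are $s_{kj}=z_{kj}\omega_j$ for a common string $\omega$. Let $G_k$ be the length of the initial positive run in $s_{k1},\dots,s_{kq}$. When coordination succeeds, exactly one fold has $G_k\ge l_k$, namely the one whose word is a prefix of $\omega$.

Analyst $k$ removes her marked coins in reverse order until no negative coin remains. This leaves $G_k$ coins. If $G_k\ge l_k$, she steers with $\nu=1$, and her fold has FDP equal to $aG_k$. Otherwise her fold reports nothing. Hence
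\begin{align*}
\FDR(U_a)&\ge a\sum_k\E[G_k;G_k\ge l_k]-K\delta\\
&=a\sum_k\{(l_k+1)2^{-l_k}-2^{-q}\}-K\delta=a(c_K-K2^{-q})-K\delta .
\end{align*}
Let $\delta\to0$. \qed

\medskip
The same lower bound holds for the random equal split used in \cite{DWR}. If the three types have proportions $1/5,1/5,3/5$, every fold has the required supplies with probability tending to one as $n\to\infty$.

\subsection{Proof of Theorem~\ref{thm:minimax}: the upper bound}

\emph{Validity.} The function $\psi$ is finite and convex in $w$, negative at $w=0$, and nondecreasing in both arguments. So $\rho$ in \eqref{eq:tuned} is well defined. With $w=\rho/(\alpha\bar P)$,
\[
\frac{\rho\sum_kV_k}{|U|}=\frac\alpha K\sum_kwV_k\le\frac\alpha K\sum_k\{\varphi(V_k,1+N_k^0)+\psi(w,1+N_k)\}\le\frac\alpha K\sum_k\varphi(V_k,1+N_k^0).
\]
The right side is nonnegative, and by Lemma~\ref{lem:urn}(a) its mean is at most $\alpha$.

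\emph{An expansion.} Take $\lambda=\sqrt{\alpha h/(2K)}$. Then $\theta$ is bounded away from zero and $r=o(\sqrt p)$. We claim that, uniformly as $\nu/(\alpha p)\to1$ and $y=w\nu\to1$,
\begin{equation}\label{eq:expand}
\psi(w,\nu)\le y-1+(1+o(1))\Big\{\frac\lambda\nu+\frac{(y-1)^2}{2\lambda}\Big\}.
\end{equation}
Put $u=1+(y-1)/\theta$, $\mu=(r-1)/2$ and $r'=r/(r-1)$. Then $u\to1$, and
\[
wv-\varphi(v,\nu)=\theta\{uv/\nu-M_r/r-1/r'\}.
\]
For $v\le\nu/4$ this is eventually at most $-\theta/8$, which is below the right side of \eqref{eq:expand}.

For $v>\nu/4$, pair the factors in the numerator of $M_r$ from the two ends. Their geometric mean is at least
\[
\sqrt{v(v-2\mu)}\ge v-\mu-\frac{\mu^2}{v-\mu}.
\]
The geometric mean of the factors in the denominator is at most $\nu+\mu$. Therefore $v\le(1+o(1))\mu+(\nu+\mu)M_r^{1/r}$. Put $b=u(1+\mu/\nu)\to1$. Young's inequality and then Taylor's theorem give
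\[
\frac{wv-\varphi}\theta\le(1+o(1))\frac\mu\nu+\frac{b^{r'}-1}{r'}
\le(1+o(1))\frac\mu\nu+b-1+(1+o(1))\frac{(b-1)^2}{2(r-1)} .
\]
Now $b-1=u-1+(1+o(1))\mu/\nu$ and $(b-1)^2=(u-1)^2+o(\mu/\nu)$. Since $2\theta\mu=\lambda$, this proves \eqref{eq:expand}.

\emph{The loss.} By monotonicity, we may replace $1+N_k$ in \eqref{eq:tuned} by the larger number $\alpha P_k$. Try $\rho=1-d$ with $d\to0$, so that $y_k=(1-d)P_k/\bar P$. Summing \eqref{eq:expand} bounds the left side of \eqref{eq:tuned} by
\[
-Kd+(1+o(1))\Big\{\frac{K\lambda}{\alpha p}+\frac{Kd^2+\chi^2/p}{2\lambda}\Big\}.
\]
On the class, $\lambda/p$ and $\chi^2/p$ tend to zero uniformly, and $d^2/\lambda=o(d)$. So the bound is nonpositive for some
\[
d=(1+o(1))\Big\{\frac\lambda{\alpha p}+\frac{\chi^2}{2\lambda Kp}\Big\}.
\]
Since $|U|=(1+o(1))Kp$ and $\E\chi^2\le(1+o(1))h$,
\[
\E\Lambda\le(1+o(1))\Big(\frac{K\lambda}\alpha+\frac h{2\lambda}\Big)=(1+o(1))\sqrt{2Kh/\alpha}.\tag*{\qed}
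\]

\subsection{Proof of Theorem~\ref{thm:minimax}: the lower bound}

\emph{The analysts.} Fix $\xi\in(0,1)$. The set
\[
\mathcal N=\{\nu\in\mathbb N:\lceil\nu/\alpha\rceil\le\nu/\alpha+\xi\}
\]
has bounded gaps. This follows from periodicity if $\alpha$ is rational, and from minimality of an irrational rotation otherwise. Put
\[
\bar\nu=\alpha p,\qquad L=2\lceil(1+\varepsilon)\bar\nu+\bar\nu^{2/3}\rceil,\qquad\beta=(1-\xi)\sqrt{\alpha h/(2K)} .
\]
Arrange the folds in a cycle. Using Lemma~\ref{lem:hat} with $J=2$, each analyst marks $L$ coins. Half are paired with coins of opposite sign in the next fold, and half with coins of opposite sign in the previous fold. Make the total failure probability at most $p^{-4}$.

Let $D_k$ be the sum of the marked signs in fold $k$. It is a sum of $L$ independent fair signs, and analyst $k$ learns it from her counts. When coordination succeeds, $\sum_kD_k=0$. Let $d_k$ be $\beta D_k$ clipped to $[-\varepsilon\bar\nu/2,\varepsilon\bar\nu/2]$. Let $\nu_k=\bar\nu+d_k+O(1)$ be a nearest element of $\mathcal N$ to $\bar\nu+d_k$.

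If $|D_k|\le\bar\nu^{2/3}$, analyst $k$ has at least $\nu_k$ negative coins. She removes coins in uniformly random order, and stops as soon as $\nu_k-1$ negative coins remain. If $|D_k|>\bar\nu^{2/3}$, she removes all coins. In either case $V_k\le(1+o(1))\bar\nu$, so she can steer to $P_k=\lceil\nu_k/\alpha\rceil$. Thus, surely,
\begin{equation}\label{eq:fk}
|P_k-p|\le\varepsilon p,\qquad V_k/P_k\le(1+o(1))\alpha .
\end{equation}
Also
\[
\sum_k\E(P_k-p)^2/p\le K\{\beta\sqrt L/\alpha+O(1)\}^2/p=(1+o(1))(1-\xi)^2h .
\]
So for large $p$ the example belongs to $\mathcal C(p,h,\varepsilon)$.

\emph{The FDR of the union.} Let $\cE$ be the event that coordination succeeds and all $|D_k|\le\bar\nu^{2/3}$. By Hoeffding's inequality, $\Prob(\cE^c)=O(p^{-4})$. On $\cE$, exchangeability of the runs of positive coins gives
\[
\E[V_k\mid\text{all signs}]=\nu_kZ_k,\qquad Z_k=\frac{L+D_k}{L-D_k+2}=1+\frac{2D_k}L+O\Big(\frac{L+D_k^2}{L^2}\Big).
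\]
Let $\bar Z$ be the average of the $Z_k$. Since $|U|\le\sum_k\nu_k/\alpha+K\xi$,
\[
\FDR(U)\ge\alpha\Big\{1-(1+o(1))\frac\xi p\Big\}\,
\E\Big[\bar Z+\frac{\sum_k(\nu_k-\bar\nu)(Z_k-\bar Z)}{\sum_k\nu_k};\ \cE\Big].
\]
We have $\E Z_k=1-2^{-L}$ and $Z_k\le L$, so $\E[\bar Z;\cE]\ge1-o(1/p)$.

On $\cE$ the $D_k$ sum to zero. Hence $(\nu_k-\bar\nu)(Z_k-\bar Z)$ equals $2d_kD_k/L\ge0$ plus an error whose absolute value has mean $O(\beta/\sqrt L)$. The assumption $h=o(\varepsilon^2p)$ gives $\varepsilon\bar\nu/(\beta\sqrt L)\to\infty$. Together with $\E D_k^4\le3L^2$, this yields $\E[d_kD_k;\cE]=(1-o(1))\beta L$. Finally, $\sum_k\nu_k=(1+o(1))K\bar\nu$ uniformly. Therefore
\begin{equation}\label{eq:excess}
\FDR(U)\ge\alpha+\frac\alpha p\Big\{\frac{2\beta}\alpha-\xi-o(\beta)\Big\}.
\end{equation}

\emph{The cost of pruning.} Permute the subjects' labels uniformly within each fold. The analysts follow the strategy above through the serial numbers, and after $\tau_k$ they remove subjects in order of label. Condition on the unpermuted experiment and on everything that the pruning rule sees. The nulls among the $P_k$ discoveries of fold $k$ then form a uniformly random subset of size $V_k$.

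If the rule keeps $r_k$ of these discoveries, its conditional expected FDP is at least
\[
\frac1{|U|}\sum_kr_k\frac{V_k}{P_k}=\FDP(U)-\frac1{|U|}\sum_k(P_k-r_k)\frac{V_k}{P_k}
\ge\FDP(U)-(1+o(1))\frac{\alpha\Lambda}{Kp},
\]
by \eqref{eq:fk}. For a valid rule, taking expectations and using \eqref{eq:excess} gives
\[
\E\Lambda\ge(1-o(1))K\Big(\frac{2\beta}\alpha-\xi\Big)-o(\beta)
\ge(1-\xi-o(1))\sqrt{2Kh/\alpha}-K\xi .
\]
This holds on average over permutations, and hence for some fixed permutation. Since $h$ is bounded away from zero, letting $\xi\to0$ completes the proof. \qed

\end{document}
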